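\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,textwidth=6.35in,textheight=8.8in,centering]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
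\newcommand{\fa}{\mathfrak a}
\newcommand{\len}{\ell}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[A sharp obstruction to small Cohen--Macaulay modules]{A sharp local cohomology bound for modules over threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Y$ be a smooth complex projective surface of signature $\sigma$, let
$H$ be an effective ample divisor with $H^2=d$, and let $R$ be the
completed section ring. We prove that every finite $R$-module satisfies
$\len(H^2_\mm(M))\geq d\,\varphi(\sigma/d)\rk M\geq\frac16(\sigma-d)\rk M$,
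where $\varphi$ is piecewise linear with $\varphi(k^2)=(k^3-k)/12$.
There is no hypothesis on $K_Y$, and $H$ need not be globally generated.
Towers of ball quotients show that $\frac16$ is the best constant and that
$\varphi$ is the best convex function. This strengthens a bound of Chen
and answers a question of Anghel and Chindea. The proof uses a single
hypersurface section, and it gives an explicit bound for every normal
isolated complex threefold singularity. We also show, in all dimensions
and characteristics, that modules over the completion of a graded domain
can be approximated by graded modules. In particular, for each individual
cone the best local constant equals the best graded constant.
\end{abstract}
\maketitle

\section{Introduction and the main statements}\label{sec:introduction}

Hochster's small Cohen--Macaulay conjecture predicted that every complete
local domain $(R,\mm)$ has a nonzero finite module of depth $\dim R$. When
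$R$ is normal of dimension three, such a module is the same thing as a
nonzero reflexive module $M$ for which the number
\[
 \delta(M)=\len_R H^2_\mm(M)
\]
vanishes. A positive lower bound for $\delta(M)/\rk M$ is therefore a
quantitative failure of the conjecture.

For a smooth connected complex projective surface $Y$ with an ample
divisor $H$, write
\begin{equation}\label{eq:section-ring}
 d=H^2,\quad \sigma=K_Y^2-8\chi(\OO_Y),\quad
 B=\bigoplus_{n\geq0}H^0(Y,\OO_Y(nH)),\quad R(Y,H)=\widehat{B_\bb},
\end{equation}
where $\bb=B_{>0}$. The number $\sigma$ is the signature of $Y$. All the
results recalled in this paragraph assume that $H$ is globally generated.
Anghel \cite{Anghel} showed that $B$ has no graded maximal Cohen--Macaulay
module if $\sigma>d$. For arbitrary reflexive modules over $R(Y,H)$, Chen
\cite[Main claim~1.1]{Chen} gave the bound
\begin{equation}\label{eq:chen}
 \delta(M)\geq\frac{\sigma-d}{8}\rk M
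\end{equation}
under the hypothesis $K_Y\equiv4H$; the coefficient then equals his
$c(Y,H)=15d/8-\chi(\OO_Y)$. Small Cohen--Macaulay modules were excluded
for $\sigma>2d$ in \cite{OAI}; see also \cite{AnghelSurvey}. Anghel and
Chindea proved \eqref{eq:chen} when $K_Y\cdot H<5d$, together with
variants obtained from Veronese subrings \cite[Theorem~1.2]{AC1}. For all
$\sigma>d$ they obtained $\delta(M)\geq\eta\rk M$ with a very small
$\eta>0$ depending on $(Y,H)$ \cite[Corollary~2.3]{AC2}. They left open
whether \eqref{eq:chen} holds in that generality
\cite[Section~1.2]{AC2}.

We answer this question affirmatively, find the best constant, and replace
global generation by the existence of one section. For real $t$ put
\begin{equation}\label{eq:phi}
 \varphi(t)=\max_{k\in\Z_{\geq0}}\
 \frac{k(k+1)}{4(2k+1)}\left(t-\frac{k^2+k+1}{3}\right).
\end{equation}
This convex function vanishes for $t\leq1$, takes the value $(k^3-k)/12$
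at $t=k^2$, and is linear between consecutive squares.

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth connected complex projective surface, and let $H$ be
an ample divisor with $H^0(Y,\OO_Y(H))\neq0$. Then every finite module $M$
over $R(Y,H)$ satisfies
\begin{equation}\label{eq:main-bound}
 \delta(M)\ \geq\ d\,\varphi(\sigma/d)\rk M\ \geq\ \frac{\sigma-d}{6}\rk M .
\end{equation}
In particular $R(Y,H)$ has no small Cohen--Macaulay module if $\sigma>d$.

The function $\varphi$ is the largest convex function for which the first
inequality always holds, even if one allows only globally generated $H$
and only $M=R(Y,H)$. In particular the constant $1/6$ cannot be increased.
\end{theorem}

Thus \eqref{eq:main-bound} implies every universal lower bound for
$\delta(M)/\rk M$ that is linear in $\sigma$ and $d$.

The proof does not use the cone structure. Let $(R,\mm)$ be any complete
normal local $\C$-algebra of dimension three with residue field $\C$. By a
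\emph{model} of $R$ we mean a proper morphism $\pi:X\to\Spec R$, with $X$
regular and integral, which is an isomorphism over the punctured spectrum
and whose reduced closed fibre is a union of prime divisors
$Y_1,\dots,Y_s$, each a smooth projective surface.

\begin{theorem}\label{thm:general}
Let $X$ be a model of $R$, let $0\neq x\in\mm$, and put
$a_i=\ord_{Y_i}(x)$ and $D=\sum a_iY_i$. Assume that $-D|_{Y_i}$ is ample
for all $i$. Let $M$ be a finite reflexive $R$-module of rank $r>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One has
\begin{equation}\label{eq:general-bound}
 \frac{\len_R\bigl(H^2_\mm(M)/xH^2_\mm(M)\bigr)}{r}\geq
 \frac18\sum_i a_i\left(\sigma(Y_i)+\frac{Y_i^3}{3}
   -\frac{(Y_i^2\cdot D)^2}{Y_i\cdot D^2}\right)-\frac{D^3}{24}.
\end{equation}
\item If $s=1$ and $a_1=1$, then \eqref{eq:main-bound} holds with
$\sigma=\sigma(Y_1)$ and $d=Y_1^3$.
\end{enumerate}
\end{theorem}

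Part (a) applies to every isolated singularity. Indeed, Hironaka's theorem
provides a model that is the blow-up of an $\mm$-primary ideal, and one
can take for $x$ a general element of that ideal.

Our third result compares local and graded modules directly, with no
numerical hypothesis.

\begin{theorem}\label{thm:graded}
Let $B=\bigoplus_{n\geq0}B_n$ be a graded domain of positive dimension,
finitely generated over a field $B_0$ of any characteristic. Let $R$ be its
completion at $\bb=B_{>0}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every finite $R$-module $M$ there are finite graded $B$-modules
$N_n$, $n\gg0$, with $\rk N_n=n\rk M$ and
\[
 \len H_i(\mathbf y;N_n)=n\,\len H_i(\mathbf y;M)+O(1)
\]
for all $i$ and every finite homogeneous sequence $\mathbf y$ generating a
$\bb$-primary ideal.
\item If $B$ is normal of dimension three, then the infimum of
$\delta(M)/\rk M$ over nonzero finite reflexive $R$-modules equals the
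infimum of $\len H^2_\bb(N)/\rk N$ over nonzero finite graded reflexive
$B$-modules.
\end{enumerate}
\end{theorem}

We give two explicit applications. In the second, no Veronese subring
satisfies the hypotheses of the earlier criteria.

\begin{corollary}\label{cor:examples}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For the six-line surface of \cite[Section~7]{Chen}, the bound
$99\rk M$ improves to $\delta(M)\geq132\rk M$.
\item An Atiyah--Kodaira surface with $\sigma=256$ carries an ample divisor
$H$ with $H^2=4$ and $h^0(H)=1$, all of whose globally generated positive
multiples have self-intersection greater than $\sigma$. Every finite
module over its completed section ring satisfies $\delta(M)\geq168\rk M$.
\end{enumerate}
\end{corollary}

\begin{remark}[The graded case]\label{rem:graded-known}
For graded modules and globally generated $H$, more than \eqref{eq:chen}
was known. After \cite[Theorem~1.1]{AC1}, a bound of the form
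$d\,L(\sigma/d)\geq(\sigma-d)/6$ for vector bundles is quoted from
Corollary~8.3(a) of the paper cited there as [AC]. We know that paper only
through this quotation. Its function $L$ may well be $\varphi$, and we
claim no novelty for \eqref{eq:main-bound} in the graded, globally
generated case. That result is not used below.
\end{remark}

\subsection*{Outline of the argument}
Let $\FF$ be any reflexive extension of $M$ to the model. Comparing
$M/xM$ with the sections of $\FF$ on the strict transform of $x=0$ gives
\[
 \len_R\bigl(H^2_\mm(M)/xH^2_\mm(M)\bigr)\geq-\chi(\FF|_D).
\]
This replaces the tail estimates of \cite{Chen,AC1}, which were the source
of the restrictions on $K_Y$. It also shows that some extension minimizes
$\chi(\FF|_D)$. Elementary transformations, used as in
\cite{ChenSun,Chen,OAI}, confine the Harder--Narasimhan slopes of a
minimizer to a short interval on each $Y_i$. Bogomolov's inequality then
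gives \eqref{eq:general-bound}. To obtain $\varphi$ we use $x^k$ and
$x^{k+1}$ together: a slope that is worst for one of the two estimates is
best for the other.

Theorem~\ref{thm:graded} is proved by truncating a Rees module. For
optimality we divide the canonical class on \'etale covers of one of
Hirzebruch's ball quotients, and compute cohomology in a tower.

\subsection*{Conventions}
Rings are Noetherian. The symbols $\sim$ and $\equiv$ stand for linear and
numerical equivalence, and $H_i(\mathbf y;-)$ is Koszul homology.
Semistability means slope semistability. For a coherent sheaf $\GG$ on a
model, $h^i(\GG)$ is the length of $H^i(X,\GG)$. If $\GG$ is supported on
the closed fibre, these lengths are finite and we write
$\chi(\GG)=\sum(-1)^ih^i(\GG)$. For a sheaf on one of the $Y_i$ this is the
usual Euler characteristic.

\section{Models, cones, and reflexive extensions}\label{sec:models}

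We first check that the cone model of \cite[Proposition~2.1]{Chen} does not
need global generation.

\begin{lemma}\label{lem:cone}
Let $H$ be ample on $Y$. Then $R=R(Y,H)$ is a complete normal local domain
of dimension three. It has a model with reduced closed fibre $Y$ and
$\OO_X(-Y)|_Y\simeq\OO_Y(H)$. Every nonzero element of $B_m$ has order $m$
along $Y$.
\end{lemma}

\begin{proof}
Put $L=\OO_Y(H)$ and $X_0=\Spec_Y\bigoplus_{n\geq0}L^n$. The finitely
generated ring $B$ is the ring of functions on the smooth variety $X_0$,
so it is normal. Since some power of $L$ is globally generated,
$X_0\to Y\times\Spec B$ is finite, and hence $X_0\to\Spec B$ is proper. For
homogeneous $0\ne b\in\bb$, the open set $Y_b$ is affine and
$B_b=\bigoplus_{n\in\Z}H^0(Y_b,L^n)$. Thus the complement of the zero
section maps isomorphically onto the complement of the vertex.

By excellence $B\to R$ is a regular homomorphism. So $R$ is normal and
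$X=X_0\times_BR$ is regular. The scheme $X$ is connected, as its closed
fibre is, and is therefore integral. The remaining assertions hold on
$X_0$ and are preserved by this base change.
\end{proof}

Until the end of Section~\ref{sec:proofs}, $\pi:X\to\Spec R$ is an
arbitrary model, $E=\bigcup Y_i$, and $U=X\setminus E$ is the punctured
spectrum. Triple products of divisors are defined when one factor is
supported on $E$, and they are symmetric. Let $K_X$ be the class of the
invertible dualizing sheaf of $X$, so that $K_{Y_i}=(K_X+Y_i)|_{Y_i}$.

\begin{lemma}\label{lem:hull}
If $M$ is a finite reflexive $R$-module, then $H^0(U,\widetilde M)=M$, and
$H^1(U,\widetilde M)=H^2_\mm(M)$ has finite length. For any finite
$R$-module $M$ one has $\delta(M)\geq\delta(M^{\vee\vee})$.
\end{lemma}

\begin{proof}
A reflexive module has depth at least two, so the two identifications
follow from the local cohomology sequence. Choose a finite extension
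$\C[[z_1,z_2,z_3]]=A\subset R$. Then $M$ is reflexive over $A$, hence free
at the nonmaximal primes of $A$. Thus $\Ext^1_A(M,A)$ has finite length,
and so does its Matlis dual $H^2_\mm(M)$.

For general $M$, the kernel and cokernel of $M\to M^{\vee\vee}$ have
dimensions at most two and one. Hence
$H^2_\mm(M)\to H^2_\mm(M^{\vee\vee})$ is surjective.
\end{proof}

An \emph{extension} of a reflexive module $M$ is a coherent reflexive sheaf
$\FF$ on $X$ with $\FF|_U\simeq\widetilde M|_U$. One example is
$(\pi^*\widetilde M)^{\vee\vee}$. Twisting an extension by a divisor
supported on $E$ gives another extension.

\section{A hypersurface section and the punctured spectrum}\label{sec:section}

For $x\in\mm$ and reflexive $M$, set
\[
 \delta_x(M)=\len\bigl(H^2_\mm(M)/xH^2_\mm(M)\bigr)
            =\len\bigl(0:_{H^2_\mm(M)}x\bigr)\leq\delta(M).
\]
The two lengths agree because $H^2_\mm(M)$ has finite length. The next
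statement involves neither ampleness nor stability.

\begin{proposition}\label{prop:euler}
Let $0\neq x\in\mm$ and $D=\sum\ord_{Y_i}(x)Y_i$. Every extension $\FF$ of
a finite reflexive module $M$ satisfies
\begin{equation}\label{eq:euler}
 \delta_x(M)\geq-\chi(\FF|_D).
\end{equation}
\end{proposition}

\begin{proof}
Write the divisor of $x$ as $D+S$, so that $S$ is effective and has no
component in $E$. Put $\TT=\FF/x\FF$ and $\GG=\FF(-D)/x\FF=\FF(-D)|_S$.
There is an exact sequence
\begin{equation}\label{eq:GT}
 0\longrightarrow\GG\longrightarrow\TT\longrightarrow\FF|_D\longrightarrow0.
\end{equation}
Let $N=H^0(U,\TT)=H^0(U,\GG)$.

We need two properties of $\GG$. The fibres of $S\to\Spec R$ have dimension
at most one, so $H^i(X,\GG)=0$ for $i\geq2$ by the theorem on formal
functions. Next, every point of $S\cap E$ has codimension at least two in
$X$. At such a point $\FF$ has depth at least two, and so $\GG$ has
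positive depth. Hence $\GG$ has no associated point in $E$, and
$H^0(X,\GG)\to N$ is injective.

For a map $f$ with kernel and cokernel of finite length, write
$\ind f=\len(\coker f)-\len(\ker f)$. If two of $f$, $g$, $gf$ have an index,
so does the third, and $\ind gf=\ind g+\ind f$. We compute the index of
$H^0(X,\GG)\to N$.

Let $M_0=H^0(X,\FF)$. It is a submodule of $M$ of finite colength. By the
snake lemma, the kernel and cokernel of $M_0/xM_0\to M/xM$ are those of $x$
on $M/M_0$, so this map has index zero. Taking cohomology on $U$ gives
\[
 0\longrightarrow M/xM\longrightarrow N\longrightarrow
 (0:_{H^2_\mm(M)}x)\longrightarrow0 .
\]
Therefore $M_0/xM_0\to N$ has index $\delta_x(M)$.

The modules $H^1(X,\FF)$ and $H^2(X,\FF)$ have finite length, and
$H^3(X,\FF)=0$. For $i=1,2$ let $e_i$ be the common length of the kernel
and cokernel of $x$ on $H^i(X,\FF)$. The cohomology sequence of
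$0\to\FF\xrightarrow{x}\FF\to\TT\to0$ shows that $M_0/xM_0\to H^0(X,\TT)$
has index $e_1$, that $h^1(\TT)=e_1+e_2$, and that $h^2(\TT)=e_2$. It
follows that
\[
 \ind\bigl(H^0(X,\TT)\to N\bigr)=\delta_x(M)-h^1(\TT)+h^2(\TT).
\]
The cohomology sequence of \eqref{eq:GT} gives $h^2(\TT)=h^2(\FF|_D)$ and
\[
 \ind\bigl(H^0(X,\GG)\to H^0(X,\TT)\bigr)
 =h^0(\FF|_D)-h^1(\GG)+h^1(\TT)-h^1(\FF|_D).
\]
Adding the last two displays, we find
\[
 \ind\bigl(H^0(X,\GG)\to N\bigr)=\delta_x(M)+\chi(\FF|_D)-h^1(\GG).
\]
The left side is nonnegative because the map is injective. This proves
\eqref{eq:euler}.
\end{proof}

\section{Elementary transformations and minimal extensions}\label{sec:minimal}

The following lemma is essentially \cite[Lemmas~2.3 and 3.1]{Chen}; compare
\cite{ChenSun}.

\begin{lemma}\label{lem:hecke}
Let $\FF$ be an extension of $M$, and let $Y$ be one of the $Y_i$. Then
$V=\FF|_Y$ is torsion-free. Suppose that $0\to P\to V\to Q\to0$ is exact,
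with $Q$ torsion-free or zero. Then $\FF'=\ker(\FF\to Q)$ is an extension
of $M$, one has $\FF'/\FF(-Y)\simeq P$, and there is an exact sequence
\begin{equation}\label{eq:hecke}
 0\longrightarrow Q(-Y)\longrightarrow\FF'|_Y\longrightarrow P\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in Y$ have codimension $c$ in $X$. Since
$\depth\FF_y\geq\min(2,c)$, we have $\depth V_y\geq\min(1,c-1)$, so $V$ is
torsion-free. The same lower bound holds for $\depth Q_y$. The depth lemma
then gives $\depth\FF'_y\geq\min(2,c)$. Thus $\FF'$ is torsion-free and
$S_2$, hence reflexive. The inclusions
$\FF'(-Y)\subset\FF(-Y)\subset\FF'$ give the remaining assertions.
\end{proof}

Now fix $x$ and $D$ as in Theorem~\ref{thm:general}. Put
\[
 H_i=-D|_{Y_i},\qquad w_i=Y_i^2\cdot D,\qquad \Theta=-\tfrac12(K_X+D).
\]
For a torsion-free sheaf $Q\neq0$ on $Y_i$, define
\[
 \mu_i(Q)=\left(\frac{c_1(Q)}{\rk Q}+\Theta|_{Y_i}\right)\cdot H_i .
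\]
This differs from the usual $H_i$-slope by a constant. Since
$Y_i|_{Y_i}\cdot H_i=-w_i$, adjunction and Riemann--Roch give
\begin{equation}\label{eq:slope-rules}
 \mu_i(Q(Y_i))=\mu_i(Q)-w_i,\qquad
 \chi(Q(-D))-\chi(Q)=\rk Q\,\Bigl(\mu_i(Q)+\frac{w_i}2\Bigr).
\end{equation}

By Proposition~\ref{prop:euler}, the integers $\chi(\FF|_D)$ are bounded
below as $\FF$ runs over the extensions of $M$. Call $\FF$ \emph{minimal}
if it attains their minimum.

\begin{proposition}\label{prop:slopes}
If $\FF$ is minimal, then every Harder--Narasimhan factor $Q$ of
$\FF|_{Y_i}$ with respect to $H_i$ satisfies $|\mu_i(Q)|\leq w_i/2$.
\end{proposition}

\begin{proof}
Let $\FF_1\subset\FF_2$ be extensions whose quotient $C$ is supported on
$E$. Filtering $\FF_2/\FF_1(-D)$ once through $\FF_1$ and once through
$\FF_2(-D)$ gives
\begin{equation}\label{eq:variation}
 \chi(\FF_1|_D)-\chi(\FF_2|_D)=\chi(C(-D))-\chi(C).
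\end{equation}

Let $Q$ be the last Harder--Narasimhan quotient of $V=\FF|_{Y_i}$. Apply
\eqref{eq:variation} to $\ker(\FF\to Q)\subset\FF$. The left side is
nonnegative by minimality, so \eqref{eq:slope-rules} gives
$\mu_i(Q)\geq-w_i/2$.

Let $P$ be the first Harder--Narasimhan subsheaf, and put
$\FF'=\ker(\FF\to V/P)$. Apply \eqref{eq:variation} to
$\FF\subset\FF'(Y_i)$, whose quotient is $P(Y_i)$. Now the left side is
nonpositive, so $\mu_i(P)-w_i+w_i/2\leq0$. The slopes of all the factors
lie between $\mu_i(Q)$ and $\mu_i(P)$.
\end{proof}

\section{Riemann--Roch estimates on the exceptional divisor}\label{sec:RR}

For a coherent sheaf $V$ of rank $r$ on a smooth projective surface $Y$ and
a rational divisor class $Z$, write
\[
 \ch_2^Z(V)=\ch_2(V)+c_1(V)\cdot Z+\frac r2Z^2 .
\]
This is additive in $V$, and Riemann--Roch takes the form
\begin{equation}\label{eq:RR}
 \chi(V)=\ch_2^{-K_Y/2}(V)-\frac r8\sigma(Y).
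\end{equation}

\begin{lemma}\label{lem:bogomolov}
If $H$ is ample and $Q$ is torsion-free and $H$-semistable of rank $q$, then
\[
 \ch_2^Z(Q)\leq\frac{q}{2H^2}\left(\Bigl(\frac{c_1(Q)}q+Z\Bigr)\cdot H\right)^2 .
\]
\end{lemma}

\begin{proof}
Bogomolov's inequality \cite[Theorem~3.4.1]{HL} says that
$\ch_2(Q)\leq c_1(Q)^2/(2q)$. Hence $\ch_2^Z(Q)\leq\frac q2(c_1(Q)/q+Z)^2$.
Apply the Hodge index theorem to the class in parentheses.
\end{proof}

\begin{lemma}\label{lem:RRD}
For an extension $\FF$ of rank $r$ and $D=\sum a_iY_i$,
\[
 \chi(\FF|_D)=\sum_ia_i\left(\ch_2^\Theta(\FF|_{Y_i})
   -\frac r8\sigma(Y_i)-\frac r{24}Y_i^3\right)+\frac r{24}D^3 .
\]
\end{lemma}

\begin{proof}
Write $D=W_1+\dots+W_n$, where $Y_i$ occurs $a_i$ times among the $W_t$. Put
\[
 D_t=W_1+\dots+W_t,\qquad A_t=\tfrac12D-D_t,\qquad Z_t=\tfrac12(A_{t-1}+A_t).
\]
Then $A_0=D/2=-A_n$ and $W_t=A_{t-1}-A_t$. The sheaf $\FF|_D$ has a
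filtration with factors $\FF(-D_{t-1})|_{W_t}$. On $W_t$, adjunction gives
$-D_{t-1}-K_{W_t}/2=\Theta+Z_t$. Also $\FF$ is locally free outside
finitely many closed points, so its determinant restricts to that of
$\FF|_{W_t}$. With $C=c_1(\FF)+r\Theta$, formula \eqref{eq:RR} yields
\[
 \chi\bigl(\FF(-D_{t-1})|_{W_t}\bigr)
 =\ch_2^\Theta(\FF|_{W_t})+C\cdot Z_t\cdot W_t+\frac r2Z_t^2\cdot W_t
  -\frac r8\sigma(W_t).
\]
Now sum over $t$. The two middle terms telescope:
\begin{align*}
 \sum_tC\cdot Z_t\cdot W_t&=\frac12\sum_tC\cdot(A_{t-1}^2-A_t^2)=0,\\
 \sum_tZ_t^2\cdot W_t&=\sum_t\left(\frac{A_{t-1}^3-A_t^3}3-\frac{W_t^3}{12}\right)
   =\frac1{12}\Bigl(D^3-\sum_ia_iY_i^3\Bigr).\qedhere
\end{align*}
\end{proof}

\section{Proofs of the lower bounds}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose a minimal extension $\FF$ of $M$.

(a) Apply Lemma~\ref{lem:bogomolov} to the Harder--Narasimhan factors of
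$\FF|_{Y_i}$. By Proposition~\ref{prop:slopes},
\[
 \ch_2^\Theta(\FF|_{Y_i})\leq\frac{rw_i^2}{8H_i^2}
 =\frac r8\cdot\frac{(Y_i^2\cdot D)^2}{Y_i\cdot D^2}.
\]
Substitute this in Lemma~\ref{lem:RRD} and use
Proposition~\ref{prop:euler}.

(b) Write $D=Y$ and $H=-Y|_Y$. Then $w_1=H^2=d$ and $\Theta|_Y=-K_Y/2$.
Put $u(Q)=\mu_1(Q)/d$, so that $u(Q(H))=u(Q)+1$. For semistable $Q$,
\eqref{eq:RR} and Lemma~\ref{lem:bogomolov} give
\begin{equation}\label{eq:factor}
 -\chi(Q)\geq\rk Q\,\Bigl(\frac\sigma8-\frac d2u(Q)^2\Bigr).
\end{equation}
Let $Q_a$ be the Harder--Narasimhan factors of $V=\FF|_Y$, of ranks $q_a$,
and put $u_a=u(Q_a)$. Proposition~\ref{prop:slopes} says that
$|u_a|\leq1/2$. Let $P\subset V$ be the step of the filtration formed by
the factors with $u_a\geq0$, and put $\FF'=\ker(\FF\to V/P)$. By
\eqref{eq:hecke}, $\FF'|_Y$ has a filtration with factors
\[
 Q'_a=Q_a\quad(u_a\geq0),\qquad Q'_a=Q_a(H)\quad(u_a<0).
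\]

For each $m\geq1$ we choose an extension $\FF_m$ as follows.
\begin{itemize}
\item If $m=2n+1$, let $\FF_m=\FF(nY)$. Then $\FF_m|_{mY}$ has a
filtration with factors $Q_a(jH)$, $-n\leq j\leq n$.
\item If $m=2n$, let $\FF_m=\FF'(nY)$. Then $\FF_m|_{mY}$ has a filtration
with factors $Q'_a(jH)$, $-n\leq j\leq n-1$.
\end{itemize}
For fixed $a$, the values of $u$ on these factors form an arithmetic
progression of $m$ terms with difference one. The absolute value
$\tau_{a,m}$ of its mean is $|u_a|$ for odd $m$, and $\frac12-|u_a|$ for
even $m$. The sum of the squares of its terms is
$m\tau_{a,m}^2+m(m^2-1)/12$. Proposition~\ref{prop:euler}, applied to $x^m$
and $\FF_m$, and inequality \eqref{eq:factor} therefore give
\begin{equation}\label{eq:window}
 \frac{\delta(M)}m\geq\frac{\delta_{x^m}(M)}m\geq
 \sum_aq_a\left(\frac\sigma8-\frac{d(m^2-1)}{24}-\frac d2\tau_{a,m}^2\right).
\end{equation}

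Let $k\geq1$. The numbers $\tau_{a,k}$ and $\tau_{a,k+1}$ are nonnegative
and have sum $1/2$, so their squares have sum at most $1/4$. Adding
\eqref{eq:window} for $m=k$ and $m=k+1$, we obtain
\[
 \frac{2k+1}{k(k+1)}\,\delta(M)\geq
 r\left(\frac\sigma4-\frac{d(2k^2+2k-1)}{24}-\frac d8\right)
 =\frac r4\left(\sigma-\frac{k^2+k+1}3\,d\right).
\]
Together with $\delta(M)\geq0$, these inequalities say that
$\delta(M)\geq rd\,\varphi(\sigma/d)$. The term $k=1$ of \eqref{eq:phi} is
$(t-1)/6$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:hull} we may assume that $M$ is reflexive and nonzero.
Apply Theorem~\ref{thm:general}(b) to the model of Lemma~\ref{lem:cone} and
a nonzero $x\in B_1$. A small Cohen--Macaulay module has positive rank and
$\delta(M)=0$, so none exists if $\sigma>d$.
\end{proof}

The optimality assertion is proved in Section~\ref{sec:examples}.

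\begin{remark}\label{rem:ample}
Let $H$ be any ample divisor and let $0\neq x\in B_m$. For reflexive $M$,
Theorem~\ref{thm:general}(a) reads
\[
 \delta_x(M)\geq\frac m8\left(\sigma-\frac{m^2+2}3\,d\right)\rk M .
\]
For $m=1$, the coefficient in \eqref{eq:chen} thus already bounds the
quotient of $H^2_\mm(M)$ by any one linear form.
\end{remark}

\section{From local modules to graded modules}\label{sec:graded}

Let $B$ and $R$ be as in Theorem~\ref{thm:graded}, so that
$R=\prod_{i\geq0}B_i$. A truncation related to the one below is used in
\cite[Section~4]{AC2} for modules that are free over a Noether
normalization.

Choose a graded polynomial subring $A=B_0[z_1,\dots,z_e]$ over which $B$ is
finite, with irrelevant ideal $\fa$ and completion $\widehat A$. Put
$R_{\geq j}=\prod_{i\geq j}B_i$, and similarly for $\widehat A$. With a
variable $t$ of degree $-1$, form the Rees rings
\[
 \cA=\bigoplus_{j\in\Z}\widehat A_{\geq j}\,t^{-j}\ \subset\
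 \cR=\bigoplus_{j\in\Z}R_{\geq j}\,t^{-j}\ \subset\ R[t,t^{-1}].
\]
The ring $\cA$ is generated over $\widehat A$ by $t$ and the
$z_it^{-\deg z_i}$, so it is Noetherian. Embed $B$ in $\cR$ by
$b\mapsto bt^{-\deg b}$ for homogeneous $b$. Homogeneous generators of $B$
over $A$ then generate $\cR$ over $\cA$, and
\[
 \cA/t^n\cA=A[t]/(t^n),\qquad \cR/t^n\cR=B[t]/(t^n).
\]
We always let $A$ and $B$ act through this embedding.

For a finite graded $\cA$-module $\cH$, let $\cH_\tor$ be its $t$-power
torsion. It equals $(0:_\cH t^n)$ for $n\gg0$, and is therefore a finite
$A$-module.

\begin{lemma}\label{lem:rees}
Suppose that the degree-zero part $W$ of $\cH[t^{-1}]$ has finite length
over $\widehat A$. For $n\gg0$ there is an exact sequence
$0\to\cH_\tor\to\cH/t^n\cH\to C_n\to0$ with $\len(C_n)=n\,\len(W)$.
\end{lemma}

\begin{proof}
Put $\cH'=\cH/\cH_\tor$ and $C_n=\cH'/t^n\cH'$. The sequence is exact
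because $t^n$ kills $\cH_\tor$ and is injective on $\cH'$. We have
$\cH'=\bigoplus W_jt^{-j}$ for a decreasing filtration of $W$, with $W_j=W$
for $j\ll0$. Since $\cH$ is finitely generated and
$\widehat A_{\geq j}W=0$ for $j\gg0$, also $W_j=0$ for $j\gg0$. Hence
$\len(C_n)=\sum_j\len(W_j/W_{j+n})=n\,\len(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Let $\cM$ be the $\cR$-submodule of $M[t,t^{-1}]$ generated by $M$. It is
finite and graded, $t$ acts injectively on it, and
$\cM[t^{-1}]=M[t,t^{-1}]$. Set $N_n=\cM/t^n\cM$. This is a finite graded
$B$-module.

(a) Put $\cH_i=H_i(\mathbf y;\cM)$. After $t$ is inverted, the elements of
$\mathbf y$ differ from their images in $\cR$ by units. So the degree-zero
part of $\cH_i[t^{-1}]$ is $H_i(\mathbf y;M)$. The finite $B$-module
$(\cH_i)_\tor$ is killed by $\mathbf y$, and hence has finite length
$c_i$. For $n\gg0$, the exact sequence
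\[
 0\longrightarrow\cH_i/t^n\cH_i\longrightarrow H_i(\mathbf y;N_n)
 \longrightarrow(0:_{\cH_{i-1}}t^n)\longrightarrow0
\]
and Lemma~\ref{lem:rees} give
\[
 \len H_i(\mathbf y;N_n)=n\,\len H_i(\mathbf y;M)+c_i+c_{i-1}.
\]
For $\mathbf y=(z_1,\dots,z_e)$, the alternating sum of these equalities is
$\rk_AN_n=n\rk_{\widehat A}M$. Dividing by
$\rk_AB=\rk_{\widehat A}R$ gives $\rk_BN_n=n\rk_RM$.

(b) Completing a graded module preserves reflexivity, rank, and local
cohomology. This gives one inequality between the infima. For the other,
let $M$ be reflexive and put $N_n^*=\Hom_A(N_n,A)$. This graded $B$-module
is reflexive over $A$, hence over the normal ring $B$, and it has rank
$n\rk M$. It suffices to prove that
\begin{equation}\label{eq:dual-bound}
 \len H^2_\fa(N_n^*)\leq n\,\delta(M)+O(1).
\end{equation}

Dualizing an $A$-free resolution $P_\bullet$ of $N_n$ gives exact sequences
\[
 0\to N_n^*\to P_0^*\to P_1^*\to C\to0,\qquad
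 0\to\Ext^1_A(N_n,A)\to C\to P_2^* .
\]
Free modules have depth three, so
$H^2_\fa(N_n^*)\simeq H^0_\fa(C)=H^0_\fa(\Ext^1_A(N_n,A))$.

The ring $A'=A[t]/(t^n)$ is finite free over $A$, and
$\Hom_A(A',A)\simeq A'$. Since $t^n$ is a nonzerodivisor on $\cA$ and on
$\cM$, we get
\[
 \Ext^1_A(N_n,A)\simeq\Ext^1_{A'}(N_n,A')\simeq\Ext^1_\cA(\cM,\cA/t^n\cA).
\]
With $\cE^i=\Ext^i_\cA(\cM,\cA)$ and $n\gg0$, there is thus an exact sequence
\[
 0\longrightarrow\cE^1/t^n\cE^1\longrightarrow\Ext^1_A(N_n,A)
 \longrightarrow\cE^2_\tor\longrightarrow0 .
\]
The degree-zero part of $\cE^1[t^{-1}]$ is
$\Ext^1_{\widehat A}(M,\widehat A)$, which has length $\delta(M)<\infty$ by
local duality. Lemma~\ref{lem:rees} and the left exactness of $H^0_\fa$
now give
\[
 \len H^2_\fa(N_n^*)\leq n\,\delta(M)
   +\len H^0_\fa(\cE^1_\tor)+\len H^0_\fa(\cE^2_\tor).
\]
The last two terms are finite and independent of $n$, which proves
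\eqref{eq:dual-bound}.
\end{proof}

A sequence of finite modules of positive rank is \emph{lim
Cohen--Macaulay} if the lengths of their higher Koszul homology modules on
a system of parameters are negligible compared with their numbers of
generators. It is \emph{weakly} so if this holds for the alternating sum of
those lengths. The choice of parameters does not matter; see
\cite[Section~4]{BHM}.

\begin{corollary}\label{cor:lim}
In the setting of Theorem~\ref{thm:graded}, $R$ has a lim Cohen--Macaulay
sequence if and only if $B$ has one consisting of graded modules. The same
holds for weakly lim Cohen--Macaulay sequences.
\end{corollary}

\begin{proof}
A graded sequence can be completed. Conversely, apply
Theorem~\ref{thm:graded}(a) to homogeneous parameters, and also to
homogeneous generators of $\bb$, for which $H_0$ counts generators. The
defining ratios for $N_n$ tend to those for $M$. Replace the $j$th module
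of a given sequence by an $N_n$ whose ratios are within $1/j$ of its own.
\end{proof}

\begin{corollary}\label{cor:exact}
For any ample $H$ on $Y$, the largest $c$ such that $\delta(M)\geq c\rk M$
for all finite $R(Y,H)$-modules is
\[
 \inf_V\ \frac1{\rk V}\sum_{j\in\Z}h^1(Y,V(jH)),
\]
where $V$ runs over the nonzero vector bundles on $Y$. It depends only on
the algebraic equivalence class of $H$. In particular
\eqref{eq:main-bound} holds whenever the ample divisor $H$ is algebraically
equivalent to an effective divisor.
\end{corollary}

\begin{proof}
Graded reflexive $B$-modules are the modules $\bigoplus_jH^0(V(jH))$, and
their second local cohomology is $\bigoplus_jH^1(V(jH))$. So the formula
follows from Theorem~\ref{thm:graded}(b) and Lemma~\ref{lem:hull}.

Let $H'=H+\alpha$ with $\alpha\in\Pic^0(Y)$. For each $j$, the function
$\beta\mapsto h^1(V(jH+\beta))$ attains its minimum on a dense open set
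$O_j\subset\Pic^0(Y)$. The countable intersection $\bigcap_j(O_j-j\alpha)$
is nonempty. For $\beta$ in it, $h^1(V(\beta+jH'))\leq h^1(V(jH))$ for all
$j$. Thus the infimum for $H'$ is at most that for $H$, and by symmetry
they are equal.
\end{proof}

\section{Ball quotients and explicit surfaces}\label{sec:examples}

For $\rho>0$ put
\[
 \psi(\rho)=\sum_{j\in\Z,\ 0<j<\rho}\frac{j(\rho-j)}2 .
\]
For an integer $k\geq1$ we have $\psi(k)=(k^3-k)/12=\varphi(k^2)$.

\begin{proposition}\label{prop:sharp}
For every rational $\rho>0$ there are smooth projective surfaces $Y_n$,
ample globally generated divisors $H_n$, and reflexive modules $M_n$ of
rank one over $R(Y_n,H_n)$, such that
\[
 K_{Y_n}\equiv3\rho H_n,\qquad \sigma(Y_n)=\rho^2H_n^2,\qquad
 \lim_{n\to\infty}\frac{\delta(M_n)}{H_n^2}=\psi(\rho).
\]
If $\rho$ is an integer, one can take $M_n=R(Y_n,H_n)$.
\end{proposition}

\subsection{Dividing the canonical class}
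Let $S$ be the del Pezzo surface of degree five. Its ten lines add up to
$-2K_S$, and so do the classes $F_1,\dots,F_5$ of its five conic pencils.
Let $f:Y_0\to S$ be the normalization of $S$ in the field generated by the
fifth roots of all units on the complement of the lines. This is
Hirzebruch's exponent-five surface for the complete quadrangle
\cite{Hirzebruch}. It is smooth, $f$ has degree $5^5$ and ramification
index $5$ along each line, and
\[
 K_{Y_0}\equiv\tfrac35f^*(-K_S),\qquad K_{Y_0}^2=9\cdot5^4=3c_2(Y_0).
\]
As $K_{Y_0}$ is ample, Yau's theorem \cite{Yau} shows that the universal
cover of $Y_0$ is the unit ball $\mathbb B\subset\C^2$. Every finite
\'etale cover of $Y_0$ has $\chi(\OO)=\sigma=K^2/9$.

Each conic pencil $g_i:S\to\PP^1$ has three singular fibres, each a pair of
lines. Place them over $0,1,\infty$. Then $g_i$ and $1-g_i$ have fifth
roots on $Y_0$. These define a rational map to the Fermat quintic $C$,
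which is a morphism because $C$ has positive genus. The curve $C$ has genus
$6$ and degree $25$ over $\PP^1$. Let
$\alpha:Y_0\to J=\operatorname{Jac}(C)^5$ be the product of the five
induced maps, and let $\theta$ be the product principal polarization. A
theta divisor has degree $6$ on $C$, so
\[
 \alpha^*\theta\equiv\tfrac6{25}f^*(F_1+\dots+F_5)
 \equiv\tfrac{12}{25}f^*(-K_S)\equiv\tfrac45K_{Y_0}.
\]

Write $\rho=p/q$ in lowest terms. Let $Y_1$ be a connected component of the
pullback of $\alpha$ under multiplication by $6p$ on $J$. It is \'etale
over $Y_0$ and carries a map $\alpha_1:Y_1\to J$ lifting $\alpha$. Put
$\Lambda=\alpha_1^*\theta$. Then $36p^2\Lambda\equiv\frac45K_{Y_1}$, that
is, $K_{Y_1}\equiv45p^2\Lambda$. The divisors
\begin{equation}\label{eq:HG}
 H_1=15pq\,\Lambda,\qquad G_1=15p^2\Lambda
\end{equation}
satisfy $K_{Y_1}\equiv3\rho H_1\equiv3G_1$. Hence $H_1$ is ample. It is
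globally generated because $m\theta$ is so for every $m\geq2$.

\subsection{Cohomology in a tower}
The group $\Gamma_1=\pi_1(Y_1)$ is finitely generated and linear, hence
residually finite by Malcev's theorem. Choose normal subgroups of finite
index $\Gamma_1\supset\Gamma_2\supset\cdots$ with trivial intersection, and
put $Y_n=\Gamma_n\backslash\mathbb B$. The injectivity radius of $Y_n$
tends to infinity, because $\Gamma_1$ has only finitely many conjugacy
classes of translation length below any given bound.

The next lemma is a limit multiplicity formula of the kind due to Kazhdan
and to DeGeorge--Wallach \cite{DW}. We need it for fractional weights, so
we give the standard Bergman kernel argument.

\begin{lemma}\label{lem:limit}
Let $P_1\equiv tK_{Y_1}$ be a line bundle, with pullbacks $P_n$ to $Y_n$.
Put $b(t)=(3t-1)(3t-2)/18$. Then
\[
 \lim_{n\to\infty}\frac{h^1(Y_n,P_n)}{K_{Y_n}^2}=\max\{0,-b(t)\}.
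\]
\end{lemma}

\begin{proof}
Let $d\lambda$ be Lebesgue measure on $\mathbb B$. We use the invariant
volume form $(1-|z|^2)^{-3}d\lambda$ and the invariant metric
$|dz_1\wedge dz_2|^2=(1-|z|^2)^3$ on the canonical bundle. At the origin
the square of the Chern form of this metric is $18\pi^{-2}d\lambda$. Hence
$\operatorname{vol}(Y_n)=\pi^2K_{Y_n}^2/18$. By the
$\partial\bar\partial$-lemma, $P_1$ has a Hermitian metric whose curvature
is $t$ times that of the canonical bundle. Pull it back to $P_n$.

Given $y\in Y_n$, choose a covering map $\mathbb B\to Y_n$ sending $0$ to
$y$. The pullback of $P_n$ is trivial, and pluriharmonic functions on
$\mathbb B$ are real parts of holomorphic functions. So the pullback has a
holomorphic frame of squared norm $(1-|z|^2)^{3t}$. Fix $0<a<1$. For all
large $n$, independently of $y$, the covering map is injective on
$\{|z|<a\}$. The mean value inequality then gives, for
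$v\in H^0(Y_n,P_n)$,
\[
 \|v\|_{L^2}^2\geq I_a\,|v(y)|^2,\qquad
 I_a=\int_{|z|<a}(1-|z|^2)^{3t-3}d\lambda
    =\pi^2\int_0^{a^2}u(1-u)^{3t-3}du .
\]
For an orthonormal basis $(v_i)$, the sum $\sum|v_i(y)|^2$ is the supremum
of $|v(y)|^2$ over $\|v\|_{L^2}\leq1$, so it is at most $1/I_a$. Integrating
over $Y_n$ gives $h^0(P_n)\leq\operatorname{vol}(Y_n)/I_a$.

As $a\to1$, the integral $I_a$ tends to $\pi^2/((3t-1)(3t-2))$ if $t>2/3$,
and to infinity otherwise. Thus $\limsup h^0(P_n)/K_{Y_n}^2$ is at most
$b(t)$ for $t>2/3$, and is zero for $t\leq2/3$. By Serre duality and the
identity $b(1-t)=b(t)$, the number $\limsup h^2(P_n)/K_{Y_n}^2$ is at most
$b(t)$ for $t<1/3$, and is zero for $t\geq1/3$. Riemann--Roch gives
$\chi(P_n)=b(t)K_{Y_n}^2$. The upper bound for the limit now follows from
$h^1=h^0+h^2-\chi$, and the lower bound from $h^1\geq\max\{0,-\chi\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
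Let $H_n$ and $G_n$ be the pullbacks of the divisors \eqref{eq:HG}. Then
$K_{Y_n}^2=9\rho^2H_n^2$, so $\sigma(Y_n)=\rho^2H_n^2$. Let $M_n$ be the
completion of $\bigoplus_jH^0(Y_n,\OO(G_n+jH_n))$. It is reflexive of rank
one, and
\[
 \delta(M_n)=\sum_jh^1(Y_n,\OO(G_n+jH_n)).
\]
Here $G_n+jH_n\equiv tK_{Y_n}$ with $3t=1+j/\rho$. By Kodaira vanishing,
only the finitely many $j$ with $0\leq t\leq1$ contribute. Since
$b(t)K_{Y_n}^2=\frac12j(j-\rho)H_n^2$, Lemma~\ref{lem:limit} gives the
stated limit. If $\rho$ is an integer, then $G_n=\rho H_n$ and $M_n$ is
free.
\end{proof}

\subsection{Optimality}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $g:\mathbb R\to\mathbb R$ be convex, and suppose that
$\delta(R(Y,H))\geq d\,g(\sigma/d)$ whenever $H$ is ample and globally
generated. Proposition~\ref{prop:sharp} gives
$g(k^2)\leq\psi(k)=\varphi(k^2)$ for all integers $k\geq1$. By convexity,
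$g\leq\varphi$ on $[1,\infty)$.

A smooth surface of degree $e$ in $\PP^3$ has a Cohen--Macaulay section
ring and $\sigma/d=(4-e^2)/3$. So $g\leq0$ at these points, and by
convexity $g\leq0=\varphi$ on $(-\infty,1]$. Finally, if $g(t)=c(t-1)$,
then $3c=g(4)\leq\varphi(4)=1/2$.
\end{proof}

\subsection{Two explicit cones}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) The surface of \cite[Section~7]{Chen} has $d=1080$ and $\sigma=1872$,
and its polarization is globally generated. Thus $(\sigma-d)/6=132$.

(b) We recall the construction from \cite{Atiyah}. Let $C$ be a curve of
genus $3$ with a fixed-point-free involution $\iota$. Let $g:C'\to C$ be
the \'etale cover with group $H_1(C,\Z/2)$. It has degree $64$, and $C'$
has genus $129$. The graphs of $g$ and $\iota g$ in $C'\times C$ are
disjoint, and each has self-intersection $-256$. Their sum has degrees $2$
and $128$ on the two families of fibres. Its remaining K\"unneth component
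is even, because $g^*$ kills $H^1(C,\Z/2)$. So the sum is linearly
equivalent to $2\Delta$ for a divisor $\Delta$, and $\Delta^2=-128$. Let
$Y\to C'\times C$ be the associated smooth double cover. The double cover
formulas for $K^2$ and $\chi(\OO)$ give
\[
 \sigma(Y)=2\sigma(C'\times C)-2\Delta^2=256 .
\]

Choose $p\in C$ and a point $p'\in C'$ that is not a Weierstrass point. Put
$H_0=\{p'\}\times C+C'\times\{p\}$, and let $H$ be its pullback to $Y$. It
is effective and ample, with $H^2=4$. For $1\leq m<64$, the divisor
$mH_0-\Delta$ has negative degree on the curves $C'\times\{\mathrm{pt}\}$,
so it has no sections. Hence
\[
 H^0(Y,\OO_Y(mH))=H^0(C',\OO(mp'))\otimes H^0(C,\OO(mp)),
\]
and the first factor has dimension one. Thus $h^0(H)=1$, and the fibre over
$p'$ lies in the base locus of $|mH|$ for $m<64$. For $m\geq64$ we have
$(mH)^2>\sigma$. Finally, Theorem~\ref{thm:main} gives the coefficient
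$4\varphi(64)=4(8^3-8)/12=168$.
\end{proof}

\section{Scope and provenance}\label{sec:scope}

The comparison of degree and signature through Bogomolov's inequality goes
back to Beauville and Anghel; see \cite{AnghelSurvey} for the history.
Changing a reflexive extension along the exceptional divisor is the
strategy of \cite{Chen} and \cite{OAI}, with an antecedent in
\cite{ChenSun}. The surfaces from which Section~\ref{sec:examples} starts
are classical. What is added here is Proposition~\ref{prop:euler}, its use
on arbitrary models and with two consecutive powers of $x$,
Theorem~\ref{thm:graded}, and the use of Proposition~\ref{prop:sharp} to
prove optimality. The proofs of the three theorems do not rely on any of
the 2026 preprints cited.

Three questions are not settled.

First, $\varphi$ is optimal among convex functions, and it is pointwise
optimal when $\sigma/d$ is the square of an integer. For other ratios
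$\sigma/d=\rho^2$ with $\rho>1$ rational, we only locate the infimum of
$\delta(M)/(d\rk M)$ between $\varphi(\rho^2)$ and $\psi(\rho)$. These
interpolate the same values, linearly in $\rho^2$ and in $\rho$
respectively, and they differ by a factor of at most $3/2$. Likewise, if
one keeps the hypothesis $K_Y\equiv4H$, the best multiple of Chen's
constant $c(Y,H)$ lies between $4/3$ and $12/7$. The upper limit comes from
$\rho=4/3$.

Second, for a cone whose polarization is not algebraically equivalent to an
effective divisor, we exclude small Cohen--Macaulay modules only under the
stronger inequality of Remark~\ref{rem:ample}.

Third, Theorem~\ref{thm:graded} turns a small Cohen--Macaulay module over
$R$ into a graded lim Cohen--Macaulay sequence over $B$. It does not
produce a graded maximal Cohen--Macaulay module, and we do not know whether
one must exist.

\end{document}
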